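\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}

\title[The noncommutative Nevo--Sageev theorem]{A short proof of the noncommutative Nevo--Sageev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a uniquely stationary Poisson boundary of a countable group $\Gamma$. Houdayer proved that every faithful normal $\rL(\Gamma)$-bimodular ucp map from an amenable von Neumann algebra containing $\rL(\Gamma)$ into $\rL(\Gamma \curvearrowright B)$ is a conditional expectation onto a copy of $\rL(\Gamma \curvearrowright B)$. We give a short proof, which consists in lifting the unitaries of $\rC(B)$ to contractions. It uses only textbook facts about completely positive maps, and nothing about the boundary beyond its definition.
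\end{abstract}

\subjclass[2020]{22D25, 46L10, 46L55}
\keywords{Multiplicative domains; Noncommutative Poisson boundaries; Unique stationarity; von Neumann algebras}

\maketitle

\section{Introduction and statement of the main results}

Throughout, $\Gamma$ is a countable discrete group and $\mu \in \Prob(\Gamma)$ is a probability measure whose support generates $\Gamma$ as a semigroup. We write $(B, \nu)$ for the Furstenberg--Poisson boundary of $(\Gamma, \mu)$. By definition, the measure $\nu$ is $\mu$-stationary, that is, $\sum_{\gamma} \mu(\gamma)\, \nu(f \circ \gamma) = \nu(f)$ for all $f \in \rL^\infty(B, \nu)$, and the Poisson transform
$$\mathscr P_\mu(f)(\gamma) = \nu(f \circ \gamma) \qquad (f \in \rL^\infty(B, \nu), \ \gamma \in \Gamma)$$
is an isometry onto the space of bounded $\mu$-harmonic functions. The boundary is {\em uniquely stationary} if $B$ can be chosen to be a compact metrizable $\Gamma$-space on which $\nu$ is the only $\mu$-stationary Borel probability measure. Under this assumption, Nevo and Sageev \cite[Theorem 9.2]{NS13} proved that every amenable $(\Gamma, \mu)$-space is a relatively measure preserving extension of $(B, \nu)$.

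The noncommutative Poisson boundary \cite{Iz04, DP22} is the inclusion of the group von Neumann algebra $M = \rL(\Gamma)$ in the crossed product $\mathscr B = \rL(\Gamma \curvearrowright B)$. The algebra $\mathscr B$ is generated by $\rL^\infty(B, \nu)$ and by the canonical unitaries $\lambda(\gamma) \in M$, which satisfy $\lambda(\gamma)^* f \lambda(\gamma) = f \circ \gamma$. The canonical conditional expectation $\rE : \mathscr B \to \rL^\infty(B, \nu)$ is faithful and commutes with conjugation by each $\lambda(\gamma)$.

A von Neumann algebra $\mathscr M \subset \rB(H)$ is {\em amenable}, or injective, if there is a conditional expectation, not necessarily normal, from $\rB(H)$ onto $\mathscr M$. The {\em multiplicative domain} of a unital completely positive (ucp) map $\Phi$ is
$$\mult(\Phi) = \{ x \mid \Phi(x^*x) = \Phi(x)^*\Phi(x) \text{ and } \Phi(xx^*) = \Phi(x)\Phi(x)^* \}.$$
The purpose of this note is to give a short proof of Houdayer's noncommutative Nevo--Sageev theorem \cite[Theorem A]{Ho25}.

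\begin{letterthm}[Houdayer]\label{thm-main}
Suppose that $(B, \nu)$ is uniquely stationary. Let $\mathscr M$ be an amenable von Neumann algebra containing $M$, and let $\Phi : \mathscr M \to \mathscr B$ be a normal ucp map that is the identity on $M$. Then $\Phi(\mult(\Phi)) = \mathscr B$.

If $\Phi$ is faithful, it therefore restricts to a normal $\ast$-isomorphism from $\mult(\Phi)$ onto $\mathscr B$. Once these two algebras are identified, $\Phi$ is a faithful normal conditional expectation from $\mathscr M$ onto $\mathscr B$.
\end{letterthm}

In \cite{Ho25}, the map $\Phi$ is faithful from the start. The first assertion could be reduced to that case by cutting with the support of $\Phi$, but our argument gives it directly. We also recover the abstract characterization of the inclusion $M \subset \mathscr B$ from \cite[Corollary B]{Ho25}, with factoriality of $\mathscr M$ in place of the stronger condition $M' \cap \mathscr M = \C 1$.

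\begin{lettercor}\label{cor-char}
Let $(B, \nu)$, $\mathscr M$ and $\Phi$ be as in the first paragraph of Theorem \ref{thm-main}. Suppose in addition that:
\begin{itemize}
\item[$(\rm i)$] $\mathscr M$ is a factor.
\item[$(\rm ii)$] No proper von Neumann subalgebra of $\mathscr M$ containing $M$ is the range of a normal conditional expectation on $\mathscr M$.
\end{itemize}
Then $\Phi$ is a $\ast$-isomorphism from $\mathscr M$ onto $\mathscr B$.
\end{lettercor}

The application to Connes' rigidity conjecture for higher rank lattices \cite[Theorem C]{Ho25} is deduced from this characterization exactly as in that paper.

The proof of Theorem \ref{thm-main} in \cite{Ho25} has four steps.
\begin{enumerate}
\item An equivariant ucp map $\rC(B) \to \mathscr M$ is built from an orbit map, the structure theorem for Hilbert $M$-modules and amenability.
\item It is identified as a section of $\rE \circ \Phi$ by quoting a uniqueness theorem \cite{Ma91, HK24}, which rests on the description of the equivariant measurable maps $B \to \Prob(B)$.
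\item Using that $\Phi$ is faithful, the section is shown to be a $\ast$-homomorphism, and it is then extended to a normal embedding of $\rL^\infty(B, \nu)$.
\item The multiplicative domains of $\rE \circ \Phi$, $\rE$ and $\Phi$ are compared in order to pass from $\rL^\infty(B, \nu)$ to $\mathscr B$.
\end{enumerate}
Related theorems have since been obtained by Zhou \cite{Zh25} for tracial von Neumann algebras and by Anderson-Sackaney and Jang \cite{AJ26} for discrete quantum groups. They use modular theory and assume finite entropy.

We keep Houdayer's idea of mapping $\rC(B)$ into $\mathscr M$ and back, but we do not construct an embedding. The set $\Phi(\mult(\Phi))$ is automatically a von Neumann algebra containing $M$, so we only have to put the unitaries of $\rC(B)$ in it, one at a time. For a unitary $u$, {\em any} contraction $x \in \mathscr M$ with $\rE(\Phi(x)) = u$ does this (Lemma \ref{lem-lift}). This observation replaces steps (3) and (4). Step (1) becomes an application of Arveson's extension theorem, and the theorem quoted in step (2) is replaced by two lines of computation.

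The individual tools are known. The first half of Lemma \ref{lem-lift} is a version for a single unitary of an argument of Hamana \cite[Lemma 3.3]{Ha85}, as presented in \cite[Section 2]{HK24}, and the second half is folklore. Injectivity was combined with uniqueness of equivariant maps by Ozawa \cite{Oz07} and by Hartman and Kalantar \cite{HK24}. Unique stationarity and the Poisson transform are used together in a similar way for quantum groups in \cite{KKSV22, KKM21}. The special case of Theorem \ref{thm-main} in which $\Phi$ is an inclusion is the minimal injectivity theorem of \cite{HK24}; see also \cite{KKM21}.

\section{Proofs of the main results}

We use three textbook facts.
\begin{itemize}
\item[(a)] A ucp map $\Phi$ satisfies $\Phi(x)^*\Phi(x) \leq \Phi(x^*x)$, and $x \in \mult(\Phi)$ if and only if $\Phi(xy) = \Phi(x)\Phi(y)$ and $\Phi(yx) = \Phi(y)\Phi(x)$ for all $y$ (Choi; see \cite[Proposition 1.5.7]{BO08}). In particular, a ucp map that is the identity on $M$ is $M$-bimodular.
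\item[(b)] If $\Phi$ is a normal ucp map between von Neumann algebras, then by (a), $\mult(\Phi)$ is a von Neumann subalgebra on which $\Phi$ is a normal $\ast$-homomorphism. Hence $\Phi(\mult(\Phi))$ is a von Neumann subalgebra of the target \cite[Section III.3]{Ta79}.
\item[(c)] If $\mathscr M \subset \rB(H)$ is amenable, every ucp map $M \to \mathscr M$ extends to a ucp map $\mathscr B \to \mathscr M$. This is Arveson's extension theorem \cite[Theorem 1.6.1]{BO08}, followed by the expectation $\rB(H) \to \mathscr M$.
\end{itemize}

\begin{lem}\label{lem-lift}
Let $\Phi : \mathscr M \to \mathscr B$ be a ucp map and let $x \in \mathscr M$ be a contraction such that $u = \rE(\Phi(x))$ is unitary. Then $\Phi(x) = u$ and $x \in \mult(\Phi)$.
\end{lem}

\begin{proof}
Put $y = \Phi(x)$. Since $\rE(u^*y) = u^*u = 1$ and $\|y\| \leq 1$, we have
$$\rE\big((y - u)^*(y - u)\big) = \rE(y^*y) - 1 \leq 0.$$
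As $\rE$ is faithful, $y = u$. Hence $1 = \Phi(x)^*\Phi(x) \leq \Phi(x^*x) \leq 1$, and the same holds with $x^*$ in place of $x$. Thus $x \in \mult(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take for $B$ a uniquely stationary compact model. We use the same letter for a continuous function and its class in $\rL^\infty(B, \nu)$. By (c), there is a ucp map $\Psi : \mathscr B \to \mathscr M$ that is the identity on $M$. Put $T = \rE \circ \Phi \circ \Psi$. Since $\Phi$ and $\Psi$ are $M$-bimodular, $T(f \circ \gamma) = T(f) \circ \gamma$ for all $f \in \rC(B)$ and $\gamma \in \Gamma$. Consequently,
$$\sum_{\gamma} \mu(\gamma)\, \nu(T(f \circ \gamma)) = \sum_{\gamma} \mu(\gamma)\, \nu(T(f) \circ \gamma) = \nu(T(f)).$$
So the state $\nu \circ T$ on $\rC(B)$ is $\mu$-stationary, and must be equal to $\nu$. It follows that
$$\mathscr P_\mu(T(f))(\gamma) = \nu(T(f \circ \gamma)) = \nu(f \circ \gamma) = \mathscr P_\mu(f)(\gamma).$$
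As $\mathscr P_\mu$ is injective, $T(f) = f$ for all $f \in \rC(B)$.

If $u \in \rC(B)$ is unitary, Lemma \ref{lem-lift} therefore applies to $x = \Psi(u)$ and gives $u \in \Phi(\mult(\Phi))$. These unitaries span $\rC(B)$, which is weak-$\ast$ dense in $\rL^\infty(B, \nu)$. By (b), $\Phi(\mult(\Phi))$ is a von Neumann algebra, so it contains $\rL^\infty(B, \nu)$. It also contains $M$, and hence equals $\mathscr B$.

If $\Phi$ is faithful, the $\ast$-homomorphism $\Phi|_{\mult(\Phi)}$ is moreover injective. Its inverse $\iota : \mathscr B \to \mult(\Phi)$ is a normal $\ast$-isomorphism fixing $M$, and $\iota \circ \Phi$ is a faithful normal conditional expectation from $\mathscr M$ onto $\mult(\Phi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-char}]
Put $\mathscr N = \mult(\Phi)$. The kernel of $\Phi|_{\mathscr N}$ is $\mathscr N q$ for a central projection $q \neq 1$ of $\mathscr N$. By Theorem \ref{thm-main}, $\Phi$ maps $\mathscr N(1 - q)$ isomorphically onto $\mathscr B$; let $\iota$ be the inverse. Since $\Phi(q) = 0$, the map $\Phi$ vanishes on the $\ast$-algebra $q \mathscr M q$, which is therefore contained in $\mathscr N$. Thus
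$$x \mapsto \iota(\Phi(x)) + qxq$$
is a normal ucp map from $\mathscr M$ into $\mathscr N$. It fixes $\mathscr N$ pointwise, so it is a conditional expectation. As $M \subset \mathscr N$, Condition $(\rm ii)$ gives $\mathscr N = \mathscr M$. Condition $(\rm i)$ then forces $q = 0$, and $\Phi$ is a $\ast$-isomorphism onto $\mathscr B$.
\end{proof}

\end{document}
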